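\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ug}{\mathbf{u}}
\newcommand{\wg}{\mathbf{w}}
\newcommand{\fg}{\mathbf{f}}
\newcommand{\eg}{\mathbf{e}}
\newcommand{\Ng}{\mathbf{N}}
\newcommand{\xg}{\mathbf{x}}
\newcommand{\ph}{\boldsymbol{\varphi}}
\newcommand{\Hg}{\mathbf{H}}
\newcommand{\Lg}{\mathbf{L}}
\newcommand{\Wg}{\mathbf{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[A fluid--beam system with pressure boundary conditions]{A short proof of local well-posedness for a fluid--beam system with pressure boundary conditions}
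\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the 2D Navier--Stokes equations in a channel whose upper wall is a clamped, damped beam, the total pressure being prescribed at the inlet and the outlet. Casanova proved that this system has a unique local strong solution for initial data of any size. We give a short proof of this theorem, in which the resolvent estimate for the coupled linear system comes from the energy identity and one interpolation inequality.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting of the problem}
Let $I=(0,L)$ and let $\cO$ be the open subset of $H^3(I)\cap H^2_0(I)$ formed by the functions $\eta$ such that $1+\eta>0$ on $[0,L]$. For $\eta\in\cO$ set
\[
\Omega_\eta=\{(x,y)\mid x\in I,\ 0<y<1+\eta(x)\},\qquad \Ng_\eta=(-\eta_x,1)^T .
\]
The boundary of $\Omega_\eta$ consists of the graph $\Gamma_\eta$ of $1+\eta$, the bottom $\Gamma_b=I\times\{0\}$, and the two ends $\Gamma_{i,o}=\{0,L\}\times(0,1)$. Traces on $\Gamma_\eta$ are regarded as functions of $x\in I$. Bold letters denote vector fields and spaces of vector fields. Given $\nu,\alpha,\gamma>0$ and $\beta\ge0$, the velocity $\ug$, the pressure $p$ and the displacement $\eta$ are to satisfy, for $0<t<T$,
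\begin{equation}\label{main}
\begin{aligned}
&\ug_t+(\ug\cdot\nabla)\ug-\dv\sigma(\ug,p)=0,\quad \dv\ug=0\ \text{ in }\Omega_{\eta(t)},\\
&\ug=\eta_t\eg_2\ \text{ on }\Gamma_{\eta(t)},\qquad \ug=0\ \text{ on }\Gamma_b,\\
&u_2=0\ \text{ and }\ p+\tfrac12|\ug|^2=0\ \text{ on }\Gamma_{i,o},\\
&\eta_{tt}-\beta\eta_{xx}-\gamma\eta_{txx}+\alpha\eta_{xxxx}=-\eg_2\cdot\sigma(\ug,p)|_{\Gamma_{\eta(t)}}\Ng_{\eta(t)}\ \text{ in }I,\\
&\eta=\eta_x=0\ \text{ on }\{0,L\},\\
&\ug(0)=\ug^0,\quad \eta(0)=\eta_1^0,\quad \eta_t(0)=\eta_2^0,
\end{aligned}
\end{equation}
where $\sigma(\ug,p)=-p\,\mathrm{Id}+\nu(\nabla\ug+(\nabla\ug)^T)$. We gather the kinematic constraints in the space
\begin{align*}
\cV(\eta)=\{(\ug,v)\in\Hg^1(\Omega_\eta)\times H^1_0(I)\mid{}& \dv\ug=0,\ \ \ug=v\eg_2\text{ on }\Gamma_\eta,\\
&\ug=0\text{ on }\Gamma_b,\ \ u_2=0\text{ on }\Gamma_{i,o}\}.
\end{align*}
The initial data are called \emph{admissible} if $\eta_1^0\in\cO$ and $(\ug^0,\eta_2^0)\in\cV(\eta_1^0)$. A solution of \eqref{main} is a \emph{strong solution} on $[0,T]$ if
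\[
\eta\in L^2(0,T;H^4(I))\cap H^2(0,T;L^2(I)),\qquad \eta(t)\in\cO\ \text{ for }0\le t\le T,
\]
and if $\ug$, $\ug_t$, $\nabla\ug$, $\nabla^2\ug$, $p$, $\nabla p$ are square integrable on $\bigcup_{0<t<T}\Omega_{\eta(t)}\times\{t\}$.

Weak solutions for this type of model were constructed by Muha and \v{C}ani\'c \cite{MC}. Strong solutions with periodic or Dirichlet conditions at the ends go back to Beir\~ao da Veiga \cite{BdV} and Lequeurre \cite{Leq}. For \eqref{main} itself, Casanova \cite{Cas} obtained a unique local strong solution for all admissible data. Following Raymond \cite{Ray}, his proof eliminates the pressure by means of the Leray projector and an added mass operator. The resulting generator is split into a triangular part and a perturbation, and the beam block is handled by the theorem of Chen and Triggiani \cite{CT}. This route requires very weak solutions of the steady and unsteady Stokes equations, as well as $H^3$ regularity for a mixed elliptic problem in a domain with corners. A similar splitting is used in \cite{Cas2}.

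Other local theories are due to Grandmont, Hillairet and Lequeurre \cite{GHL}, Djebour and Takahashi \cite{DT}, Maity and Takahashi \cite{MT} and Breit \cite{Bre}. In a periodic channel, global strong solutions were obtained by Grandmont and Hillairet \cite{GH} and, without damping, in a recent preprint of Liu \cite{Liu}. These works deal with boundary conditions different from those of \eqref{main}.

The proof below never separates the fluid from the beam. The energy identity for the coupled resolvent problem, together with steady $H^2$ regularity, bounds every unknown by the data and the $H^2$ norm of the beam velocity $v$. The inequality $\norm{v}_{H^2}^3\le C\norm{v}_{H^1}^2\norm{v}_{H^4}$ then closes the estimate. This makes the Leray projector, the added mass operator, very weak solutions, the $H^3$ elliptic theory, the perturbation argument and the theorem of \cite{CT} all unnecessary. The nonlinear terms are estimated once, at a fixed time, and no power of $T$ has to be tracked. Only textbook results are quoted, and each is stated where it is used.

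Several ingredients are borrowed. The use of the initial domain as reference, the divergence free unknown and the reflection across $\Gamma_{i,o}$ are those of \cite{Cas}. The total pressure is the natural unknown in \cite{CMP}. Coupled test functions and the cancellation in \eqref{traction} are familiar from the theory of weak solutions \cite{CDEG}, and liftings built from a stream function are standard (see for instance \cite{GH}). The gain of regularity from a damping of half the order of the elastic operator is the phenomenon studied in \cite{CT}. Resolvent estimates for related coupled systems appear in \cite{AB,BT}. Finally, working in a norm that tends to zero with $T$ is a device of Fujita and Kato \cite{FK}.

\subsection{Main results}
Theorem \ref{local} is the main theorem of \cite{Cas}: for all admissible data, \eqref{main} has a unique strong solution on some interval $[0,T]$. The same fixed point argument gives Theorem \ref{global}, which is the small data result of \cite{Cas} with a threshold that does not depend on $T$.

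Section 2 transfers the system to a fixed domain. Section 3 solves the linear problem, the key step being Theorem \ref{resolvent}. Section 4 treats the nonlinear problem. The appendix contains the regularity of the steady Stokes equations and a lifting of the initial data.

\section{Plan of the proof}
\subsection{Passage to a reference configuration}
Fix $\eta^0\in\cO$ and write $\Omega_0$, $\Gamma_0$, $\Ng$, $\cV$ for $\Omega_{\eta^0}$, $\Gamma_{\eta^0}$, $\Ng_{\eta^0}$, $\cV(\eta^0)$. The function $\eta^0$ will be chosen in Section 4.2. Constants denoted by $C$ depend only on $\eta^0$, $L$, $\nu$, $\alpha$, $\beta$, $\gamma$. For $0<T\le\infty$ let
\begin{align*}
\Hg^{2,1}_T&=L^2(0,T;\Hg^2(\Omega_0))\cap H^1(0,T;\Lg^2(\Omega_0)),\\
H^{4,2}_T&=L^2(0,T;H^4(I)\cap H^2_0(I))\cap H^2(0,T;L^2(I)).
\end{align*}
If $J$ is the closure of $(0,T)$ in $\mathbb R$, we have the continuous embeddings
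\begin{equation}\label{emb}
\begin{aligned}
\Hg^{2,1}_T&\subset C_b(J;\Hg^1(\Omega_0))\cap L^4(0,T;\Wg^{1,4}(\Omega_0)),\\
H^{4,2}_T&\subset C_b(J;H^3(I))\cap C^1_b(J;H^1_0(I))\cap H^1(0,T;H^2_0(I)).
\end{aligned}
\end{equation}
They follow from \cite[Chap.~1, Theorems 2.3 and 3.1]{LM} and Ladyzhenskaya's inequality $\norm{\wg}_{\Wg^{1,4}}^2\le C\norm{\wg}_{\Hg^1}\norm{\wg}_{\Hg^2}$.

For $\eta\in\cO$ set $\rho=(1+\eta)/(1+\eta^0)$. The map $X_\eta(x,y)=(x,\rho(x)y)$ sends $\Omega_0$ onto $\Omega_\eta$. Define
\[
a=\frac1\rho,\qquad b=\frac{y\rho_x}{\rho},\qquad
\nabla_\eta=\begin{pmatrix}\partial_x-b\,\partial_y\\ a\,\partial_y\end{pmatrix},\qquad
M_\eta=\begin{pmatrix}a&0\\ b&1\end{pmatrix}.
\]
When $\eta$ depends on time, write $\widehat\phi=\phi\circ X_\eta$ and $c=\rho_t/\rho=\eta_t/(1+\eta)$. The chain rule gives
\begin{equation}\label{chain}
\widehat{\nabla\phi}=\nabla_\eta\widehat\phi,\qquad
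\widehat{\partial_t\phi}=(\partial_t-yc\,\partial_y)\widehat\phi,\qquad
a_t=-ac,\qquad b_t=yc_x .
\end{equation}
The new unknown is $z=(\wg,q,\eta)$, where
\begin{equation}\label{unknowns}
\wg=M_\eta^{-1}\widehat\ug=(\rho\widehat u_1,\ \widehat u_2-y\rho_x\widehat u_1)^T,\qquad q=\widehat p+\tfrac12|\widehat\ug|^2 .
\end{equation}
It is sought in the Hilbert space
\[
\cY_T=\{(\wg,q,\eta)\in\Hg^{2,1}_T\times L^2(0,T;H^1_{i,o})\times H^{4,2}_T\mid(\wg,\eta_t)(t)\in\cV\text{ for all }t\},
\]
where $H^1_{i,o}=\{q\in H^1(\Omega_0)\mid q=0\text{ on }\Gamma_{i,o}\}$. The field $\wg$ is the one called $\overline\ug$ in \cite{Cas}.

\subsection{Transformed system and linearisation}
We first simplify the force on the beam. If $\ug\in\Hg^2(\Omega_\eta)$ is divergence free and $u_1=0$ on $\Gamma_\eta$, then $\Ng_\eta\cdot\partial_y\ug=-(\partial_xu_1+\eta_x\partial_yu_1)$ vanishes on $\Gamma_\eta$, being a tangential derivative of $u_1$. Therefore
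\begin{equation}\label{traction}
-\eg_2\cdot\sigma(\ug,p)\Ng_\eta=p-\nu\,\Ng_\eta\cdot\nabla u_2\quad\text{on }\Gamma_\eta .
\end{equation}
We write the fluid and beam equations as the two components of one equation in $\cH=\Lg^2(\Omega_0)\times L^2(I)$. For $\eta\in\cO$ define a linear map $\cP(\eta)$ and a quadratic map $\cQ(\eta)$ by
\begin{align*}
\cP(\eta)[\mathbf k,\wg,q]&=\Big(M_\eta\mathbf k-\nu(\nabla_\eta\cdot\nabla_\eta)\widehat\ug+\nabla_\eta q,\ \ (\nu\,\Ng_\eta\cdot\nabla_\eta\widehat u_2-q)|_{\Gamma_0}\Big),\\
\cQ(\eta)[\wg,v]&=\Big(w_1(-ac,\,yc_x)^T-yc\,\partial_y\widehat\ug+(\widehat\ug\cdot\nabla_\eta)\widehat\ug-\tfrac12\nabla_\eta|\widehat\ug|^2,\ \ \tfrac12v^2\Big).
\end{align*}
In these formulas $\widehat\ug$ stands for $M_\eta\wg$ and $c$ for $v/(1+\eta)$. For $\eta=\eta^0$ we have $a=1$ and $b=0$, so that $\cP(\eta^0)[\mathbf k,\wg,q]=(\mathbf k,0)+\cS(\wg,q)$ with
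\[
\cS(\wg,q)=\big(-\nu\Delta\wg+\nabla q,\ \ (\nu\,\Ng\cdot\nabla w_2-q)|_{\Gamma_0}\big).
\]
Let $B=\alpha\partial_x^4-\beta\partial_x^2$, an isomorphism from $H^4(I)\cap H^2_0(I)$ onto $L^2(I)$, and set
\begin{align*}
\cL z&=(\wg_t,\eta_{tt})+\cS(\wg,q)+(0,\,B\eta-\gamma\eta_{txx}),\\
\cR(z)&=\big(\cP(\eta^0)-\cP(\eta)\big)[\wg_t,\wg,q]-\cQ(\eta)[\wg,\eta_t].
\end{align*}

\begin{lem}\label{equiv}
Let $T<\infty$ and let the data be admissible. Set $\wg^0=M_{\eta_1^0}^{-1}(\ug^0\circ X_{\eta_1^0})$ and $\xg^0=(\wg^0,\eta_1^0,\eta_2^0)$. Then $(\wg^0,\eta_2^0)\in\cV$. Moreover $(\ug,p,\eta)$ is a strong solution of \eqref{main} on $[0,T]$ if and only if $z\in\cY_T$, $\eta(t)\in\cO$ for all $t$, and
\begin{equation}\label{final}
\cL z=\cR(z),\qquad(\wg,\eta,\eta_t)(0)=\xg^0 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{emb}, the change of variables and its inverse are $C^1$ in $(x,y,t)$ and $C^2$ in $(x,y)$, with bounded derivatives. The regularity required of $(\ug,p)$ thus means that $\widehat\ug\in\Hg^{2,1}_T$ and $\widehat p\in L^2(0,T;H^1(\Omega_0))$. The entries of $M_\eta^{\pm1}$ belong to $C(J;H^2(\Omega_0))\cap C^1(J;L^2(\Omega_0))$. Since $H^2(\Omega_0)$ is an algebra embedded in $L^\infty(\Omega_0)$, multiplication by $M_\eta^{\pm1}$ preserves $\Hg^{2,1}_T$. It preserves $\Hg^1(\Omega_0)$ at each time, because $H^1(\Omega_0)\subset L^4(\Omega_0)$. By \eqref{emb} we also have $|\widehat\ug|^2\in L^2(0,T;H^1(\Omega_0))$. Hence the two regularity classes correspond.

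From \eqref{unknowns} we get $\dv\wg=\rho\,\nabla_\eta\cdot\widehat\ug$. On $\Gamma_{i,o}$ the matrix $M_\eta$ is the identity, because $\eta$ and $\eta^0$ are clamped, and $M_\eta\eg_2=\eg_2$ everywhere. So $(\ug,v)\in\cV(\eta)$ if and only if $(\wg,v)\in\cV$. The condition on the pressure becomes $q=0$ on $\Gamma_{i,o}$, and $\widehat p=q-\frac12\eta_t^2$ on $\Gamma_0$. By \eqref{chain} and \eqref{traction}, the two evolution equations of \eqref{main} read
\[
\cP(\eta)[\wg_t,\wg,q]+\cQ(\eta)[\wg,\eta_t]+(0,\,\eta_{tt}+B\eta-\gamma\eta_{txx})=0,
\]
that is, $\cL z=\cR(z)$.
\end{proof}

The plan is to solve the linear system
\begin{equation}\label{linear}
\cL z=F,\qquad(\wg,\eta,\eta_t)(0)=\xg^0,
\end{equation}
for $F\in L^2(0,T;\cH)$, with a bound independent of $T$, and then to find a fixed point of $F\mapsto\cR(z)$.

\section{Linear system}
\subsection{Function spaces and Green's formula}
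In this section functions may be complex valued. The scalar product and the norm of $\cH$, and of any other $L^2$ space, are written $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$. We use two subspaces:
\[
V=\{\ph\mid(\ph,0)\in\cV\},\qquad \cV_2=\{(\ph,\zeta)\in\cV\mid\zeta\in H^2_0(I)\},
\]
with the norms of $\Hg^1(\Omega_0)$ and $\Hg^1(\Omega_0)\times H^2(I)$. For $z=(\wg,q,\eta)$ and $0<T\le\infty$ set
\[
[z]_T=\norm{(\wg_t,\wg,q)}_{L^2(0,T;E_2)}+\norm{(\wg,\eta_t)}_{L^4(0,T;E_4)}+\norm{\eta}_{L^\infty(0,T;H^3(I))},
\]
where
\[
E_2=\Lg^2(\Omega_0)\times\Hg^2(\Omega_0)\times H^1(\Omega_0),\qquad E_4=\Wg^{1,4}(\Omega_0)\times H^1(I).
\]
By \eqref{emb}, $[\,\cdot\,]_T$ is finite on $\cY_T$, $[z]_\infty\le C\norm{z}_{\cY_\infty}$, and $\cL$ is bounded from $\cY_\infty$ to $L^2(0,\infty;\cH)$.

Since the fluid may leave the channel, a beam velocity has an explicit lifting. Let $m=\min(1+\eta^0)$ and choose $\chi\in C^\infty(\mathbb R)$ with $\chi(y)=0$ for $y\le m/3$ and $\chi(y)=1$ for $y\ge2m/3$. Set
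\begin{equation}\label{defD}
Dv(x,y)=\Big(-\chi'(y)\int_0^xv(s)\,ds,\ \ \chi(y)v(x)\Big)^T .
\end{equation}
Then $D$ is bounded from $H^k(I)$ to $\Hg^k(\Omega_0)$ for $k=0,1,2$, and $(Dv,v)\in\cV$ for all $v\in H^1_0(I)$.

\begin{lem}\label{green}
If $(\wg,v)\in\cV$, $\wg\in\Hg^2(\Omega_0)$ and $q\in H^1_{i,o}$, then
\[
\langle\cS(\wg,q),(\ph,\zeta)\rangle=\nu\langle\nabla\wg,\nabla\ph\rangle\quad\text{for all }(\ph,\zeta)\in\cV .
\]
\end{lem}

\begin{proof}
With $\mathbf n$ the outer unit normal, an integration by parts gives
\[
\langle-\nu\Delta\wg+\nabla q,\ph\rangle=\nu\langle\nabla\wg,\nabla\ph\rangle+\int_{\partial\Omega_0}(q\mathbf n-\nu\partial_{\mathbf n}\wg)\cdot\overline{\ph}\,ds .
\]
On $\Gamma_b$ we have $\ph=0$. On $\Gamma_{i,o}$ we have $q=0$, $\varphi_2=0$ and $\partial_xw_1=-\partial_yw_2=0$. On $\Gamma_0$ we have $\ph=\zeta\eg_2$ and $\mathbf n\,ds=\Ng\,dx$. The boundary integral therefore equals $\int_I(q-\nu\,\Ng\cdot\nabla w_2)|_{\Gamma_0}\,\overline\zeta\,dx$.
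\end{proof}

\subsection{Resolvent estimate}
Let $\mathcal E$ be the space of all $(\wg,q,v)\in\Hg^2(\Omega_0)\times H^1_{i,o}\times H^4(I)$ with $(\wg,v)\in\cV_2$. Replacing $\partial_t$ by $\lambda$ and $\eta$ by $v/\lambda$ in $\cL$, we obtain the bounded operator
\[
\cL_\lambda:\mathcal E\to\cH,\qquad \cL_\lambda(\wg,q,v)=\lambda(\wg,v)+\cS(\wg,q)+(0,\,\lambda^{-1}Bv-\gamma v_{xx}).
\]

\begin{thm}\label{resolvent}
For $\re\lambda>0$ the operator $\cL_\lambda$ is an isomorphism. The solution of $\cL_\lambda(\wg,q,v)=F$ satisfies, with $C$ independent of $\lambda$,
\begin{equation}\label{resest}
|\lambda|\,\norm{(\wg,v)}+\norm{\wg}_{\Hg^2}+\norm{q}_{H^1}+\norm{v}_{H^2}+|\lambda|^{-1}\norm{v}_{H^4}\le C\norm{F}.
\end{equation}
\end{thm}

\begin{proof}
\textit{Step 1:} Solvability. Write $F=(\fg,g)$, $U=(\wg,v)$, $\Phi=(\ph,\zeta)$ and
\[
d(U,\Phi)=\nu\langle\nabla\wg,\nabla\ph\rangle+\gamma\langle v_x,\zeta_x\rangle,\qquad
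e(v,\zeta)=\alpha\langle v_{xx},\zeta_{xx}\rangle+\beta\langle v_x,\zeta_x\rangle .
\]
By Lemma \ref{green}, every solution in $\mathcal E$ satisfies
\begin{equation}\label{var}
\lambda\langle U,\Phi\rangle+d(U,\Phi)+\lambda^{-1}e(v,\zeta)=\langle F,\Phi\rangle\quad\text{for all }\Phi\in\cV_2 .
\end{equation}
Both $\lambda$ and $\lambda^{-1}$ have positive real part, so the left-hand side is coercive on $\cV_2$. By the Lax--Milgram lemma, \eqref{var} has exactly one solution $U\in\cV_2$. As an element of $H^1_{i,o}$ is determined by its gradient, $\cL_\lambda$ is injective.

Conversely, let $U$ solve \eqref{var}. The test functions $(\ph,0)$ with $\ph\in V$, together with Lemma \ref{stokes}, show that $\wg\in\Hg^2(\Omega_0)$ and provide $q\in H^1_{i,o}$ with
\begin{equation}\label{fluid}
-\nu\Delta\wg+\nabla q=\fg-\lambda\wg,\qquad
\norm{\wg}_{\Hg^2}+\norm{q}_{H^1}\le C\big(\norm{\fg-\lambda\wg}+\norm{v}_{H^2}\big).
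\end{equation}
The test functions $(D\zeta,\zeta)$ with $\zeta\in C_c^\infty(I)$, together with Lemma \ref{green} and \eqref{fluid}, then give
\begin{equation}\label{beam}
\lambda^{-1}Bv=g-\lambda v+\gamma v_{xx}+(q-\nu\,\Ng\cdot\nabla w_2)|_{\Gamma_0}
\end{equation}
in the sense of distributions. The right-hand side is in $L^2(I)$. Hence $v\in H^4(I)$ and $\cL_\lambda(\wg,q,v)=F$.

\textit{Step 2:} Estimate. Let $Y=\norm{F}+\norm{v}_{H^2}$ and take $\Phi=U$ in \eqref{var}. The real part of this identity and Poincar\'e's inequality give
\begin{equation}\label{dissip}
d(U,U)\le\norm{F}\,\norm{U},\qquad\text{hence}\qquad\norm{v}_{H^1}^2\le C\norm{F}\,\norm{U}.
\end{equation}
Multiplying the same identity by $\lambda$ and using \eqref{dissip}, we find
\[
|\lambda|^2\norm{U}^2\le e(v,v)+2\norm{F}\,|\lambda|\,\norm{U},
\]
so that $|\lambda|\,\norm{U}\le CY$. Inserting this in \eqref{fluid}, and then in \eqref{beam}, yields
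\begin{equation}\label{allY}
|\lambda|\,\norm{U}+\norm{\wg}_{\Hg^2}+\norm{q}_{H^1}+|\lambda|^{-1}\norm{v}_{H^4}\le CY .
\end{equation}
We now interpolate $H^2(I)$ between $H^1(I)$ and $H^4(I)$. By \eqref{dissip} and \eqref{allY},
\[
\norm{v}_{H^2}^3\le C\norm{v}_{H^1}^2\norm{v}_{H^4}
\le C\norm{F}\,\big(|\lambda|\,\norm{U}\big)\big(|\lambda|^{-1}\norm{v}_{H^4}\big)\le C\norm{F}\,Y^2 .
\]
Since $\norm{F}\le Y$, it follows that $Y^3\le C\norm{F}Y^2$. Thus $Y\le C\norm{F}$, and \eqref{allY} gives \eqref{resest}.
\end{proof}

\subsection{Maximal regularity}
Let $Z$ be a Hilbert space. The Hardy space $\mathbb H(Z)$ consists of the holomorphic maps $h$ from $\{\re\lambda>0\}$ to $Z$ for which $\sup_{s>0}\int_{\mathbb R}\norm{h(s+i\tau)}_Z^2\,d\tau$ is finite. The Paley--Wiener theorem \cite[Theorem 1.8.3]{ABHN} states that the Laplace transform is an isomorphism from $L^2(0,\infty;Z)$ onto $\mathbb H(Z)$.

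\begin{thm}\label{maxreg}
Let $0<T\le\infty$, $F\in L^2(0,T;\cH)$, $\eta_1^0\in H^3(I)\cap H^2_0(I)$ and $(\wg^0,\eta_2^0)\in\cV$. Then \eqref{linear} has a unique solution $z\in\cY_T$, and
\begin{equation}\label{linest}
[z]_T\le C_L\big(|\xg^0|+\norm{F}_{L^2(0,T;\cH)}\big),
\end{equation}
where $|\xg^0|=\norm{\wg^0}_{\Hg^1}+\norm{\eta_1^0}_{H^3}+\norm{\eta_2^0}_{H^1}$ and $C_L$ does not depend on $T$.
\end{thm}

\begin{proof}
Suppose first that $F=0$ and $\xg^0=0$. Taking the scalar product of the equation with $U=(\wg,\eta_t)$ and using Lemma \ref{green}, we obtain
\[
\frac12\frac{d}{dt}\big(\norm{U}^2+e(\eta,\eta)\big)+d(U,U)=0 .
\]
Hence $\wg=0$ and $\eta=0$, and then $q=0$. This proves uniqueness.

For the existence and the estimate, extend $F$ by zero, so that it is enough to treat $T=\infty$. Subtracting the lifting of Lemma \ref{lifting}, we may also assume that $\xg^0=0$. Let $\widetilde F$ be the Laplace transform of $F$ and set
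\[
(\widetilde\wg,\widetilde q,\widetilde v)(\lambda)=\cL_\lambda^{-1}\widetilde F(\lambda),\qquad\widetilde\eta=\widetilde v/\lambda .
\]
These maps are holomorphic, because $\lambda\mapsto\cL_\lambda$ is a holomorphic family of isomorphisms. By \eqref{resest},
\begin{gather*}
\widetilde\wg\in\mathbb H(\Hg^2(\Omega_0)),\qquad\widetilde q\in\mathbb H(H^1_{i,o}),\qquad\widetilde\eta\in\mathbb H(H^4(I)\cap H^2_0(I)),\\
(\widetilde\wg,\widetilde v)\in\mathbb H(\cV_2),\qquad\lambda(\widetilde\wg,\widetilde v)\in\mathbb H(\cH),
\end{gather*}
with norms at most $C\norm{F}_{L^2(0,\infty;\cH)}$. They are therefore Laplace transforms of square integrable functions with values in these spaces. Division by $\lambda$ corresponds to integration from $0$. Hence $\eta_t=v$, $(\wg,v)\in H^1(0,\infty;\cH)$, and $\wg$, $\eta$, $v$ vanish at $t=0$. So $z=(\wg,q,\eta)$ belongs to $\cY_\infty$ and $[z]_\infty\le C\norm{z}_{\cY_\infty}\le C\norm{F}_{L^2(0,\infty;\cH)}$. Finally $\cL z=F$, since both sides have the same Laplace transform.
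\end{proof}

By uniqueness, the solution is real when the data are real.

\section{Nonlinear system}
\subsection{Estimates}
Let $\bar z$ be the constant triple $(0,0,\eta^0)$. It need not belong to $\cY_T$, but $[z-\bar z]_T$ makes sense and $\cR(\bar z)=0$.

\begin{lem}\label{nonlin}
There are $r_0\in(0,1]$ and $K>0$ with the following property. Let $0<T\le\infty$ and $0<r\le r_0$, and let $z,z'\in\cY_T$ satisfy $[z-\bar z]_T\le r$ and $[z'-\bar z]_T\le r$. Then $\eta(t)\in\cO$ for all $t$, and
\[
\norm{\cR(z)}_{L^2(0,T;\cH)}\le Kr^2,\qquad\norm{\cR(z)-\cR(z')}_{L^2(0,T;\cH)}\le Kr\,[z-z']_T .
\]
\end{lem}

\begin{proof}
\textit{Step 1:} Dependence on $\eta$. Inversion is smooth in the Banach algebra $H^3(I)$. Hence $a$, $b$ and $\Ng_\eta$ are smooth functions of $\eta\in\cO$ with values in $H^2(\Omega_0)$, and $v\mapsto c=v/(1+\eta)$ is a bounded operator on $H^1(I)$ that depends smoothly on $\eta$. In dimension two, the product is bounded from $H^2\times Z$ to $Z$ for $Z=L^2$, $H^1$, $W^{1,4}$ and $H^2$. Thus $M_\eta$ is bounded on these four spaces, $\nabla_\eta$ is bounded from $H^2$ to $H^1$ and from $H^1$ to $L^2$, and both depend smoothly on $\eta$ in operator norm.

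Since the trace on $\Gamma_0$ is bounded from $H^1(\Omega_0)$ to $L^2(I)$, it follows that $\cP$ is a smooth map from $\cO$ to the space of bounded linear maps $E_2\to\cH$. Every term of $\cQ$ is, up to a bounded coefficient, the product of one of $w_1$, $\widehat\ug$, $c$, $v$, which are controlled in $L^\infty$ by the norm of $E_4$, and one of $c$, $c_x$, $\partial_y\widehat\ug$, $\nabla_\eta\widehat\ug$, $v$, which are controlled in $L^2$. So $\cQ$ is a smooth map from $\cO$ to the space of bounded quadratic maps $E_4\to\cH$. Choose $r_0\le1$ such that the closed ball of centre $\eta^0$ and radius $r_0$ in $H^3(I)\cap H^2_0(I)$ lies in $\cO$, and such that $\cP$ and $\cQ$ are Lipschitz on it.

\textit{Step 2:} Integration in time. Put $\xi=(\wg_t,\wg,q)$ and $U=(\wg,\eta_t)$, and define $\xi'$, $U'$ from $z'$ in the same way. By Step 1, at almost every time,
\begin{align*}
\norm{\cR(z)-\cR(z')}\le C\Big(&\norm{\eta-\eta^0}_{H^3}\norm{\xi-\xi'}_{E_2}
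+\norm{\eta-\eta'}_{H^3}\big(\norm{\xi'}_{E_2}+\norm{U'}_{E_4}^2\big)\\
&+\big(\norm{U}_{E_4}+\norm{U'}_{E_4}\big)\norm{U-U'}_{E_4}\Big).
\end{align*}
Take the norm in $L^2(0,T)$. Each product is of type $L^\infty\times L^2$ or $L^4\times L^4$, so H\"older's inequality gives the second estimate with $K$ independent of $T$. The same computation with $\bar z$ in place of $z'$ gives the first.
\end{proof}

\subsection{Fixed point argument}
From now on $r=\min\{r_0,(2C_LK)^{-1}\}$. Given admissible data, let $\xg^0$ be as in Lemma \ref{equiv}, and let $z_*\in\cY_\infty$ be the solution of \eqref{linear} with $F=0$.

\begin{lem}\label{fixed}
If $0<T\le\infty$ and $[z_*-\bar z]_T\le r/2$, then \eqref{final} has a solution $z\in\cY_T$ with $\eta(t)\in\cO$ for all $t$.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the closed ball of centre $0$ and radius $r/(2C_L)$ in $L^2(0,T;\cH)$. For $F\in\mathcal B$ let $z_F$ solve \eqref{linear}. By \eqref{linest} we have $[z_F-z_*]_T\le r/2$, hence $[z_F-\bar z]_T\le r$. For $F,F'\in\mathcal B$, Lemma \ref{nonlin} and \eqref{linest} give
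\begin{gather*}
\norm{\cR(z_F)}_{L^2(0,T;\cH)}\le Kr^2\le\frac{r}{2C_L},\\
\norm{\cR(z_F)-\cR(z_{F'})}_{L^2(0,T;\cH)}\le Kr\,[z_F-z_{F'}]_T\le\tfrac12\norm{F-F'}_{L^2(0,T;\cH)} .
\end{gather*}
So $F\mapsto\cR(z_F)$ is a contraction of $\mathcal B$. If $F$ is its fixed point, then $z_F$ solves \eqref{final}.
\end{proof}

\begin{thm}[Casanova \cite{Cas}]\label{local}
For all admissible data $(\ug^0,\eta_1^0,\eta_2^0)$ there is $T>0$ such that \eqref{main} has a strong solution on $[0,T]$. On any interval $[0,T]$ there is at most one strong solution with these data.
\end{thm}

\begin{proof}
Choose $\eta^0=\eta_1^0$. Every $z\in\cY_T$ with $\eta(0)=\eta^0$ satisfies
\begin{equation}\label{vanish}
[z-\bar z]_\tau\longrightarrow0\quad\text{as }\tau\to0 .
\end{equation}
Indeed, the first two terms of $[z-\bar z]_\tau$ are $L^2$ and $L^4$ norms over $(0,\tau)$ of fixed functions, and $\eta$ is continuous with values in $H^3(I)$. Applied to $z_*$, this shows that the assumption of Lemma \ref{fixed} holds for small $T$. Lemma \ref{equiv} then provides a strong solution.

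Now consider two strong solutions on $[0,T]$ with the same data. By the continuity in \eqref{emb}, there is a largest $t_*\in[0,T]$ such that their triples $(\ug,\eta,\eta_t)$ agree on $[0,t_*]$. Suppose that $t_*<T$. The common value at $t_*$ is admissible, and the notion of strong solution involves no reference domain. We may therefore take $t_*$ as the origin of time and choose $\eta^0=\eta(t_*)$. Lemma \ref{equiv} gives two solutions $z$, $z'$ of \eqref{final}. By \eqref{vanish}, both satisfy the assumption of Lemma \ref{nonlin} on some interval $(0,\tau)$. Their difference has zero initial data, so \eqref{linest} gives
\[
[z-z']_\tau\le C_LKr\,[z-z']_\tau\le\tfrac12[z-z']_\tau .
\]
Hence $z=z'$ on $[0,\tau]$, against the choice of $t_*$. Thus $t_*=T$. The two pressures then have the same gradient and the same trace on $\Gamma_{i,o}$, so they agree too.
\end{proof}

\begin{thm}\label{global}
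There is $\delta>0$ such that, for all admissible data with
\[
\norm{\ug^0}_{\Hg^1(\Omega_{\eta_1^0})}+\norm{\eta_1^0}_{H^3(I)}+\norm{\eta_2^0}_{H^1(I)}\le\delta,
\]
system \eqref{main} has a unique strong solution on $[0,T]$ for every $T>0$.
\end{thm}

\begin{proof}
Choose $\eta^0=0$, so that $\bar z=0$. For small $\delta$, formula \eqref{unknowns} gives $|\xg^0|\le C\delta$, and \eqref{linest} gives $[z_*]_\infty\le C_LC\delta\le r/2$. Apply Lemma \ref{fixed} with $T=\infty$, and then Lemma \ref{equiv} on each bounded interval. Uniqueness is part of Theorem \ref{local}.
\end{proof}

\section{Appendix}
\subsection{Regularity for the steady Stokes equations}
We use two classical facts about a bounded connected open set $G\subset\mathbb R^2$.
\begin{itemize}
\item[(a)] If $G$ is Lipschitz, the divergence maps $\Hg^1_0(G)$ onto the functions of $L^2(G)$ with zero mean \cite[Chap.~I, Corollary 2.4]{GR}.
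\item[(b)] Let $G$ be of class $C^2$. If $(\wg,q)\in\Hg^1_0(G)\times L^2(G)$ satisfies $\fg=-\nu\Delta\wg+\nabla q\in\Lg^2(G)$ and $\dv\wg\in H^1(G)$, then $(\wg,q)\in\Hg^2(G)\times H^1(G)$ and $\norm{\wg}_{\Hg^2}+\norm{\nabla q}\le C_G(\norm{\fg}+\norm{\dv\wg}_{H^1})$ \cite[Theorem IV.5.8]{BF}.
\end{itemize}
The next proof uses the reflection of \cite[Section 5.1]{Cas}. Reflecting the pressure along with the velocity gives its boundary condition at once.

\begin{lem}\label{stokes}
Let $\fg\in\Lg^2(\Omega_0)$ and $(\wg,v)\in\cV_2$ satisfy $\nu\langle\nabla\wg,\nabla\ph\rangle=\langle\fg,\ph\rangle$ for all $\ph\in V$. Then $\wg\in\Hg^2(\Omega_0)$, and there is $q\in H^1_{i,o}$ such that
\[
-\nu\Delta\wg+\nabla q=\fg,\qquad\norm{\wg}_{\Hg^2}+\norm{q}_{H^1}\le C\big(\norm{\fg}+\norm{v}_{H^2}\big).
\]
\end{lem}

\begin{proof}
It suffices to treat real functions. By Lemma \ref{green}, the pair $(\wg-Dv,0)$ satisfies the assumption with $\fg+\nu\Delta Dv$ in place of $\fg$. We may thus assume that $v=0$. Taking $\ph=\wg$ and using Poincar\'e's inequality, we get $\norm{\wg}_{\Hg^1}\le C\norm{\fg}$.

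\textit{Step 1:} The pressure. Let
\[
W=\{\ph\in\Hg^1(\Omega_0)\mid\ph=0\text{ on }\Gamma_0\cup\Gamma_b,\ \varphi_2=0\text{ on }\Gamma_{i,o}\}.
\]
This space contains the field $(x\chi'(y),0)^T$, whose divergence has integral $L\ne0$. By (a), the map $\dv:W\to L^2(\Omega_0)$ is therefore onto. Its kernel is $V$. A bounded linear form on $W$ that vanishes on $V$ thus factors through the divergence. This gives $q\in L^2(\Omega_0)$ with $\norm{q}\le C\norm{\fg}$ and
\begin{equation}\label{mixed}
\nu\langle\nabla\wg,\nabla\ph\rangle-\langle q,\dv\ph\rangle=\langle\fg,\ph\rangle\quad\text{for all }\ph\in W .
\end{equation}

\textit{Step 2:} Reflection. Let $\Omega_e=\{(x,y)\mid|x|<L,\ 0<y<1+\eta^0(|x|)\}$. Its upper boundary is of class $C^2$, because $\eta^0\in C^2([0,L])$ and $\eta^0_x(0)=0$. For a field $\ph$ put $\ph^*(x,y)=(\varphi_1(-x,y),-\varphi_2(-x,y))^T$. For $x<0$ extend $\wg$ by $\wg^*$, $\fg$ by $\fg^*$, and $q$ by $-q(-x,y)$. Since $w_2=0$ at $x=0$, the extended field $\wg$ is in $\Hg^1(\Omega_e)$ and is divergence free.

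Let $\ph\in C_c^\infty(\Omega_e)^2$. Each of the three integrals in \eqref{mixed}, taken over $\Omega_e$ against $\ph$, equals the same integral over $\Omega_0$ against $\ph+\ph^*$. The restriction of $\ph+\ph^*$ to $\Omega_0$ is in $W$. Hence $-\nu\Delta\wg+\nabla q=\fg$ in $\Omega_e$.

\textit{Step 3:} Cut-off. Round off the four corners of $\Omega_e$ to obtain a $C^2$ domain $G\subset\Omega_e$ that coincides with $\Omega_e$ for $|x|<3L/4$. Take $\kappa=\kappa(x)$ in $C_c^\infty(-3L/4,3L/4)$, equal to $1$ for $|x|\le2L/3$. Then $\kappa\wg\in\Hg^1_0(G)$, $\dv(\kappa\wg)=\kappa'w_1$, and
\[
-\nu\Delta(\kappa\wg)+\nabla(\kappa q)=\kappa\fg-2\nu\kappa'\partial_x\wg-\nu\kappa''\wg+\kappa'q\,\eg_1 .
\]
By (b), the pair $(\wg,q)$ is in $\Hg^2\times H^1$ on $\Omega_e\cap\{|x|<2L/3\}$, with norm at most $C\norm{\fg}$. Being odd in $x$, the function $q$ has zero trace at $x=0$. Steps 2 and 3 apply to the same pair $(\wg,q)$ with the line $x=L$ in place of $x=0$. They give the estimate on $\Omega_0\cap\{x>L/3\}$ and show that $q=0$ at $x=L$.
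\end{proof}

\subsection{Lifting of the initial data}
If $A$ is a positive self-adjoint operator with bounded inverse in a Hilbert space, the spectral theorem gives
\begin{equation}\label{spectral}
\int_0^\infty\norm{Ae^{-tA}\phi}^2\,dt=\tfrac12\norm{A^{1/2}\phi}^2\quad\text{for all }\phi\in\mathcal D(A^{1/2}).
\end{equation}

\begin{lem}\label{lifting}
Let $\eta_1^0\in H^3(I)\cap H^2_0(I)$ and $(\wg^0,\eta_2^0)\in\cV$. There is $z=(\wg,0,\eta)\in\cY_\infty$ such that $(\wg,\eta,\eta_t)(0)=\xg^0$ and $\norm{z}_{\cY_\infty}\le C|\xg^0|$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the positive square root of the operator $\partial_x^4$ in $L^2(I)$ with domain $H^4(I)\cap H^2_0(I)$. Then $\mathcal D(\Lambda)=H^2_0(I)$, and $\mathcal D(\Lambda^{1/2})=[H^2_0(I),L^2(I)]_{1/2}=H^1_0(I)$ by \cite[Chap.~1, Theorem 11.6]{LM}. For all $\zeta\in H^2_0(I)$,
\[
|\langle\Lambda\eta_1^0,\Lambda\zeta\rangle|=|\langle\partial_x^3\eta_1^0,\zeta_x\rangle|\le C\norm{\eta_1^0}_{H^3}\norm{\Lambda^{1/2}\zeta}.
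\]
As $\Lambda^{1/2}$ is self-adjoint, this shows that $\Lambda\eta_1^0$ belongs to $\mathcal D(\Lambda^{1/2})$, with norm at most $C|\xg^0|$. The same is true of $\eta_2^0$. By \eqref{spectral}, the function
\[
\eta(t)=e^{-t\Lambda}\big(2\eta_1^0+\Lambda^{-1}\eta_2^0\big)-e^{-2t\Lambda}\big(\eta_1^0+\Lambda^{-1}\eta_2^0\big)
\]
is in $H^{4,2}_\infty$, with norm at most $C|\xg^0|$. It satisfies $\eta(0)=\eta_1^0$ and $\eta_t(0)=\eta_2^0$.

Let $A$ be the self-adjoint operator associated with the form $\nu\langle\nabla\cdot,\nabla\cdot\rangle$ on $V$, acting in the closure of $V$ in $\Lg^2(\Omega_0)$. Then $\mathcal D(A^{1/2})=V$, and $\mathcal D(A)$ is continuously embedded in $\Hg^2(\Omega_0)$ by Lemma \ref{stokes}. With $D$ given by \eqref{defD}, we have $\wg^0-D\eta_2^0\in V$. Set
\[
\wg(t)=D\eta_t(t)+e^{-tA}\big(\wg^0-D\eta_2^0\big).
\]
Both terms are in $\Hg^{2,1}_\infty$ with norm at most $C|\xg^0|$, the first by \eqref{emb} and the second by \eqref{spectral}. Finally $\wg(0)=\wg^0$ and $(\wg,\eta_t)(t)\in\cV$ for all $t$.
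\end{proof}

\end{document}
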